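# Transverse spin diffusion below the quantum limit in two-dimensional Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bare transverse spin diffusivity of a two-dimensional Fermi gas has been measured to reach a minimum of $1.7(6)\hbar/m$, supporting a conjectured bound $D_0^\perp\gtrsim\hbar/m$. We show that Fermi gases with contact interactions obey no such bound in general. For the two-component gas prepared in a polarized Fermi sea of aspect ratio $\kappa$, we prove that at a suitable scattering length a spin helix acquires no Leggett-Rice phase and yields $D_0^\perp\le C\kappa^{-5/8}\hbar/m$. For an isotropic thermal gas with $N$ orbitals, we prove $D_0^\perp\le CN^{-3/4}\hbar/m$. In both gases the helix can remain frozen for arbitrarily many collision times. A separate kinetic calculation gives the hydrodynamic minimum $\pi\hbar/4\kappa m$ for the first gas. The isotropic, thermal, two-component case remains open.

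---

Spin diffusion in ultracold Fermi gases is a standard test of proposed quantum limits on transport [1]. In three dimensions, longitudinal and transverse diffusivities bottom out at a few $\hbar/m$ [2,3], and a recent measurement in a uniform gas gives $2.2\hbar/m$ [4]. In two dimensions (2D), a much smaller value was reported [5]. Luciuk *et al.* [6] then separated dissipation from spin rotation and found $D_0^\perp\geq1.7(6)\hbar/m$. They took this as support for a general bound $D_0^\perp\gtrsim\hbar/m$ and for the Planckian bound $\tau_{\rm r}\gtrsim\hbar/k_BT$ on local relaxation. Kinetic theory accounts for the scale of the minimum [7,8], and a Planckian bound has since been derived for the onset time of hydrodynamics [9]. Neither establishes a lower bound on $D_0^\perp$ for the microscopic dynamics.

Slow transport is known in Mott insulators [10] and in mixtures of very unequal masses [11]. Closer to the present work, the Fermi-liquid diffusivity contains a factor $1+F_0^{\rm a}$ [12], and spin diffusion is predicted to slow down at a Stoner instability [13]. In the usual two-component gas, however, that instability requires strong coupling. Collisions are then as important as the mean field, and the prediction is uncontrolled.

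In this work we move the Stoner point to weak coupling in two ways, and prove that $D_0^\perp$ then becomes arbitrarily small in units of $\hbar/m$. The first way keeps the two-component contact interaction of Ref. [6] and changes only the initial state. The second keeps an isotropic thermal state and adds orbitals, as in the species-based counterexample to the viscosity bound [14].

We use the standard lattice regularization of the contact interaction [15]. Fermions on a square lattice of spacing $b$ have kinetic energy $\hbar^2k^2/2m$ throughout the Brillouin zone. They carry spin $1/2$ and an orbital label $a=1,\dots,N$. Two atoms on the same site repel with energy $g/b^2$ if they form a spin singlet, and otherwise do not interact. For $N=1$ this is the usual $s$-wave gas. The spacing $b$ is held fixed and may be any small fraction of the Fermi wavelength.

Fully polarized atoms do not interact, so every polarized momentum distribution is exactly stationary. We consider two of them.

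*Gas A* has $N=1$ and fills an ellipse with semiaxes $k_1=k_2/\kappa$ along $x$ and $k_2\le1/b$ along $y$, where $\kappa\geq2$. Its density is $n=k_1k_2/4\pi$. We set
$$W=gn,\qquad k_*=k_1,\qquad \epsilon=\kappa^{-5/8}.$$

*Gas B* has $N\geq2$ and a Fermi-Dirac distribution at fixed $T>0$, with fixed density $n_1$ per orbital. This is the Gibbs state in a strong Zeeman field. We set
$$W=\tfrac12g(N-1)n_1,\qquad k_*=\sqrt{4\pi n_1},\qquad \epsilon=N^{-3/4}.$$

In both gases $W$ is the exchange energy of a flipped spin.

To probe transport, tip the spins by a small angle and wind them into a helix of wave number $q$ along $x$. Let $A_q(t)$ be the complex helix amplitude in linear response, with $A_q(0)=1$. The Leggett-Rice equation [6,12] gives
$$A_q(t)=e^{-\mathcal Dq^2t},\qquad \mathcal D=\frac{D_0^\perp(1+i\gamma)}{1+\gamma^2}.\tag{1}$$
As in Ref. [6], the ratio of phase to logarithmic amplitude determines the spin-rotation parameter $\gamma$, and the amplitude then determines $D_0^\perp$. We read off both at
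$$t_q=m/\hbar q^2,$$
when a helix with $\mathcal D=\hbar/m$ would have decayed to $1/e$.

Slow decay alone does not violate the bound, because it can result from a large $\gamma$. The precession must be removed as well. In the random-phase approximation [16], the helix precesses at
$$\omega_q=\zeta\,\frac{\hbar q^2}{2m}\Big(1-\frac{W_*}{W}\Big),\qquad W_*=\frac{2m\overline{v_x^2}}{\zeta},\tag{2}$$
where the bar averages over the initial distribution. In gas A, $\zeta=1$. In gas B, $\zeta$ differs from 1 by the exponentially small occupation at the zone edge.

The first term of Eq. (2) is the kinetic cost of twisting the spins, and the second is the energy gained by canting them. They cancel at $W=W_*$, which requires $mg/\hbar^2=2\pi/\kappa$ in gas A and $mg/\hbar^2=O(1/N)$ in gas B. Our main result controls the exact many-body dynamics around this point.

**Theorem.** *Let $W_*/2\le W\le2W_*$, let $\eta=q/k_*\le1$, and put $\sigma=\eta+\epsilon/\eta$. In every sufficiently large periodic box that admits the wave number $q>0$,*
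$$|A_q(t)-e^{-i\omega_qt}|\le C\sigma,\qquad 1-|A_q(t)|\le C\sigma^2\tag{3}$$
*for $0\le t\le t_q$. The constant $C$ depends only on $k_2b$ in gas A, and only on $k_*b$ and $T/T_F$ in gas B.*

**Corollary.** *If $\sigma$ is sufficiently small, there is a coupling $W=W_*[1+O(\sigma)]$ at which Eq. (1), evaluated at $t_q$, gives*
$$\gamma=0,\qquad D_0^\perp\le C\sigma^2\,\hbar/m .\tag{4}$$
*For $\eta=\sqrt\epsilon$, this is $D_0^\perp\le C\kappa^{-5/8}\hbar/m$ in gas A and $D_0^\perp\le CN^{-3/4}\hbar/m$ in gas B.*

The proofs are in the Supplementary Material.

The effect outlasts the collisionless regime. The golden-rule collision time $\tau$ is of order $\kappa\hbar/W$ in gas A and $N\hbar/W$ in gas B, whereas $t_q\sim\hbar/W\eta^2$. Taking $\eta=\kappa^{-9/16}$ in gas A gives
$$t_q/\tau\sim\kappa^{1/8},\qquad D_0^\perp\le C\kappa^{-1/8}\hbar/m .$$
Taking $\eta=N^{-5/8}$ in gas B gives $t_q/\tau\sim N^{1/4}$ and $D_0^\perp\le CN^{-1/4}\hbar/m$. Thus the pitch of the helix and the number of elapsed collision times both diverge while the diffusivity tends to zero.

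The theorem does not reach $q\to0$ at fixed $\kappa$. For that limit we use a weak-coupling kinetic calculation, which is an asymptotic expansion rather than a proof. For gas A, with $\kappa\gg1$ and $\ln(k_2a_{\rm 2D})$ of order $-\kappa$, it gives
$$D_0^\perp\simeq\frac{\pi\hbar}{4\kappa m}(1+\gamma^2),\qquad \gamma\simeq\frac2\pi\big[\kappa+\ln(\tilde ka_{\rm 2D})\big],\tag{5}$$
where $a_{\rm 2D}$ is the scattering length and $\tilde k=e^{-1/3}k_2/4$. The minimum $\pi\hbar/4\kappa m$ is consistent with Eq. (4). For $\kappa=10$, this leading-order estimate is $0.08\hbar/m$, about twenty times below the minimum of Ref. [6].

Gas A can be prepared by adiabatically deforming an isotropic harmonic trap. Polarized atoms keep their oscillator quantum numbers, so the local Fermi sea has $\kappa=\sqrt{\omega_y/\omega_x}$ everywhere. The condition $mg/\hbar^2=2\pi/\kappa$ contains no density, so to leading order it holds across the whole cloud. The tip angle must be small, since collisions restore isotropy.

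These examples also separate the two conjectured bounds. In gas B, the estimate $\tau_{\rm r}=mD_0^\perp/k_BT$ used in Ref. [6] falls arbitrarily far below $\hbar/k_BT$. The collision time meanwhile grows with $N$. A bare diffusivity therefore need not measure a local relaxation time, even when $\gamma=0$. Our examples do not contradict a Planckian bound on the actual collision rate.

In sum, Fermi statistics and contact interactions do not imply $D_0^\perp\gtrsim\hbar/m$, and adding thermal equilibrium and isotropy does not suffice if the number of orbitals is unrestricted. This is compatible with the data of Ref. [6], which concern an isotropic two-component gas near equilibrium. We neither prove nor refute a bound for that case. Any proof of one must use both the form of the state and the number of components.

---

# Supplementary Material

## Helix dynamics

**Notation.** Set $\hbar=m=b=1$ and write $U$ for the on-site coupling. The box has $\mathcal S$ sites, and $e_k$ is the periodic extension of $k^2/2$. The operators $c$ and $d$ annihilate $\uparrow$ and $\downarrow$ atoms. The Hamiltonian is $H=H_0+UV$, where $V$ counts on-site singlet pairs. We write $x\lesssim y$ for $x\le Cy$, with $C$ as in the theorem.

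The box is taken large at fixed values of all other parameters. The summands below are then uniformly Lipschitz in momentum, so momentum sums converge uniformly to integrals.

Let $\rho$ be the polarized state, with mean atom number $N_\uparrow$. We use the Hilbert-Schmidt inner product and the self-adjoint generator $LY=HY-YH$. For a function $f_k$, define
$$|f\rangle=N_\uparrow^{-1/2}\sum_{k,a}f_k\,d^\dagger_{k+q,a}c_{ka}\,\rho^{1/2},\qquad \langle f|f\rangle=\overline{|f|^2}.$$
The spin-raising operator annihilates $\rho^{1/2}$, so linear response gives
$$A_q(t)=\langle1|e^{-iLt}|1\rangle .$$

In both gases we will find
$$L|f\rangle=|hf\rangle+R,\qquad hf=\Delta f+W(f-\bar f),\tag{S1}$$
where $\Delta_k=e_{k+q}-e_k$ and $R$ describes collisions. We construct an approximate eigenvector of $L$ by solving the one-body part and then dressing it. Control of a mean-field limit through density fluctuations is also the theme of rigorous work on tracer particles in dense Fermi gases [17].

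**One-body solution.** Put $\delta=\Delta-\overline\Delta$. On the occupied momenta, $|\delta|\lesssim W\eta$. We may assume that $\eta$ is small, since otherwise Eq. (3) is trivial. Choose
$$f=1-\frac\delta W+\frac{\delta^2-\overline{\delta^2}}{W^2},\qquad \omega=\overline\Delta-\frac{\overline{\delta^2}}W .$$
Then $\bar f=1$, and substitution gives
$$(h-\omega)f=\frac{\delta(\delta^2-\overline{\delta^2})}{W^2}+\frac{\overline{\delta^2}}W(f-1).$$
Hence
$$|f-1|\lesssim\eta,\qquad |(h-\omega)f|\lesssim W\eta^3.\tag{S2}$$

In gas A, $\Delta=qk_x+q^2/2$. In gas B there is an extra term $-2\pi(k_x+q-\pi)$ in the strip $k_x>\pi-q$. Let $\wp$ be the probability density of $k_x$. In gas B we then have
$$\overline\Delta=\tfrac12\zeta q^2+O(q^3),\qquad \overline{\delta^2}=q^2\overline{k_x^2}+O(q^3),$$
with $\zeta=1-2\pi\wp(\pi)$. This is positive because $\wp$ decreases strictly with $|k_x|$. In both gases, $|\omega-\omega_q|\lesssim W\eta^3$.

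**Proof of the theorem.** The next two sections construct a vector $X$ such that
$$\|X\|\lesssim\eta,\qquad\|R+(L-\omega)X\|\lesssim W\eta\epsilon.\tag{S3}$$
By Eqs. (S1)–(S3), the vector $\Phi=|f\rangle+X$ satisfies
$$\|\Phi-|1\rangle\|\lesssim\eta,\qquad \|(L-\omega)\Phi\|\lesssim W\eta^2\sigma .$$
Since $t_q\lesssim1/W\eta^2$, for $t\le t_q$ we obtain
$$\big\|(e^{-i(L-\omega)t}-1)|1\rangle\big\|\le2\|\Phi-|1\rangle\|+t\|(L-\omega)\Phi\|\lesssim\sigma .$$
The left side bounds $|e^{i\omega t}A_q-1|$, and its square equals $2-2\,{\rm Re}(e^{i\omega t}A_q)$. Together with $|\omega-\omega_q|t_q\lesssim\eta$, this gives both parts of Eq. (3). ∎

**Proof of the corollary.** As $W$ runs from $W_*/2$ to $2W_*$, the phase $\omega_qt_q$ runs from $-\zeta/2$ to $\zeta/4$. For small $\sigma$, Eq. (3) therefore forces the continuous function ${\rm Im}\,A_q(t_q)$ to change sign.

At a zero of this function, $A_q(t_q)$ is real and positive, and $|\omega_qt_q|\lesssim\sigma$. Thus $W=W_*[1+O(\sigma)]$ and $\gamma=0$. Equation (1) gives $D_0^\perp=-\ln A_q(t_q)\lesssim\sigma^2$. ∎

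## The squeezed Fermi sea

**Decomposition of the interaction.** In gas A the state is a Slater determinant $|F\rangle$ filling an ellipse $\mathcal F$. We may work with ordinary state vectors and $L=L_0+UV$, where $L_0$ is the kinetic energy measured from that of $|F\rangle$. Up to constants,
$$k_1\sim n\sim U\sim\kappa^{-1},\qquad W\sim\kappa^{-2}.$$

Write $V=B^\dagger B$ with $B\Psi=(c_rd_r\Psi)_r$. With one $\downarrow$ atom, $V$ is a projector, so $\|B\|\le1$. Split $c_r=c_r^<+c_r^>$ into momenta inside and outside $\mathcal F$, and correspondingly $B=B_<+B_>$. Since $\{c_r^<,c_r^{<\dagger}\}=n$,
$$B_<^\dagger B_<=n-\mathcal E,\qquad \mathcal E=\sum_rd_r^\dagger d_r\,c_r^<c_r^{<\dagger},\qquad0\le\mathcal E\le n .$$
In particular, $\|B_<\|^2\le n$.

On a single spin flip,
$$Vd^\dagger_{k+q}c_k|F\rangle=\frac1{\mathcal S}\sum_{k',p}d^\dagger_{k+k'+q-p}c_p^\dagger c_{k'}c_k|F\rangle .$$
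The terms $p=k'$ and $p=k$ give $B_<^\dagger B_<|f\rangle=n|f-\bar f\rangle$. The remaining terms have $p\notin\mathcal F$. This proves Eq. (S1), with
$$R=UB_>^\dagger B_<|f\rangle,\qquad \|B_<|f\rangle\|^2=n\overline{|f-\bar f|^2}\lesssim n\eta^2 .$$

**Pair estimate.** Let $\Pi$ project onto states with at most two $\uparrow$ atoms outside $\mathcal F$. For any bounded function $G$,
$$\|B_>G(L_0)\Pi\|^2\le2\sup_{K,E}\frac1{\mathcal S}\sum_p|G(e_p+e_{K-p}-E)|^2.\tag{S4}$$
To see this, Fourier transform in $r$, so that $B_>$ has components $\mathcal S^{-1/2}\sum_{p\notin\mathcal F}c_pd_{K-p}$. Fix $K$ and the final occupation numbers, and apply the Cauchy-Schwarz inequality to the sum over $p$. On summing over final states, each initial configuration is counted once per atom outside $\mathcal F$, hence at most twice.

The zone splits into at most four rectangles, on each of which $e_p+e_{K-p}=|p-p_0|^2+{\rm const}$. The pair density of states is therefore bounded uniformly in $K$ and supported in $[0,2\pi^2]$.

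Let ${\rm Im}\,z=s>0$, and apply Eq. (S4) to $G(x)=(x-\bar z)^{-1}$ and to $G(x)=|x-z|^{-1/2}$. For any $\xi$ with at most one atom outside $\mathcal F$, this gives
$$\begin{aligned}\|(L_0-z)^{-1}B_>^\dagger\xi\|^2&\lesssim\|\xi\|^2/s,\\ \|B_>(L_0-z)^{-1}B_>^\dagger\xi\|&\lesssim\ln(2+1/s)\,\|\xi\|.\end{aligned}\tag{S5}$$

**Dressed state.** Take $s=\kappa^{-9/4}$, $s'=\kappa^{-3/2}$ and $\Lambda=\ln\kappa$. Define $X=X_1+X_2$ by
$$\begin{aligned}X_1&=-(L_0+W-\omega-is)^{-1}R,\\ X_2&=-U(L_0-\omega-is')^{-1}B_>^\dagger BX_1 .\end{aligned}$$
Using $L=L_0+W-U\mathcal E+UB_<^\dagger B_>+UB_>^\dagger B$, we find the exact identity
$$R+(L-\omega)X=isX_1+is'X_2+UVX_2+UB_<^\dagger B_>X_1-U\mathcal EX_1.\tag{S6}$$

Equation (S5) and $\|B_<\|^2\le n$ give the following bounds in succession.

| Vector | Bound on squared norm, divided by $C\eta^2$ |
|---|---|
| $X_1$ | $U^2n/s\sim\kappa^{-3/4}$ |
| $B_>X_1$ | $U^2n\Lambda^2\sim\kappa^{-3}\Lambda^2$ |
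| $BX_1$ | $\kappa^{-3}\Lambda^2+n\kappa^{-3/4}\lesssim\kappa^{-7/4}$ |
| $X_2$ | $U^2\kappa^{-7/4}/s'\sim\kappa^{-9/4}$ |
| $BX_2$ | $U^2\Lambda^2\kappa^{-7/4}+n\kappa^{-9/4}\lesssim\kappa^{-13/4}$ |

In particular, $\|X\|\lesssim\eta$. The first three terms on the right of Eq. (S6) each have squared norm $\lesssim\eta^2\kappa^{-21/4}$. The fourth has squared norm $\lesssim\eta^2\kappa^{-6}\Lambda^2$.

**Exchange term.** It remains to bound $\mathcal EX_1$. The coefficient of $d^\dagger_{k+P}c_p^\dagger c_{k'}c_k|F\rangle$ in $X_1$, where $P=k'+q-p$, is
$$x_{kk'p}=\frac{-U(f_k-f_{k'})}{\mathcal S\sqrt{N_\uparrow}\,(e_{k+P}-e_k+e_p-e_{k'}+W-\omega-is)} .$$
It is antisymmetric in $k$ and $k'$, and each unordered pair is counted once. The operator $c_r^{<\dagger}d_r$ refills one of the two holes, so
$$\langle X_1|\mathcal E|X_1\rangle=\frac1{\mathcal S}\sum_{k',p}\Big|\sum_{k\in\mathcal F}x_{kk'p}\Big|^2\lesssim U^2\eta^2\int d^2P\,I(P)^2,$$
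where $P$ runs over the zone and
$$I(P)=\sup_E\int_{\mathcal F}\frac{d^2k}{|e_{k+P}-e_k-E-is|}.$$

As a function of $k_j$, the difference $e_{k+P}-e_k$ is linear on each of at most two intervals. Its slope is at least $|P_j|$ in magnitude. Bounding the integrand by $1/s$, integrating first over $k_y$, or integrating first over $k_x$ gives, respectively,
$$I\lesssim k_1/s,\qquad I\lesssim k_1\Lambda/|P_y|,\qquad I\lesssim\Lambda/|P_x| .$$
These combine to give
$$I(P)\lesssim\frac{k_1\Lambda}{s+|P_y|+k_1|P_x|},\qquad\int d^2P\,I^2\lesssim k_1\Lambda^3 .$$
Since $\mathcal E^2\le n\mathcal E$,
$$\|U\mathcal EX_1\|^2\lesssim U^4nk_1\Lambda^3\eta^2\lesssim\kappa^{-6}\Lambda^3\eta^2 .$$

The norm of Eq. (S6) is therefore $\lesssim\eta\kappa^{-21/8}\sim W\eta\kappa^{-5/8}$. This proves Eq. (S3) for gas A.

## The thermal gas

**Reduction by orbital symmetry.** In gas B, $W\sim1$ and $U\sim1/N$. The interaction is $V=\sum_aV_a+\sum_{a<a'}V_{aa'}$, with
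$$V_a=\sum_rn_{ra\uparrow}n_{ra\downarrow},\qquad V_{aa'}=\sum_r\big(\tfrac14n_{ra}n_{ra'}-\mathbf S_{ra}\cdot\mathbf S_{ra'}\big).$$
With one flipped spin, each of these operators lies between 0 and 1.

The state $\rho^{1/2}$ is a product of $N$ identical unit vectors $\Omega$. Every operator that we apply conserves the atom number in each orbital, so operators on different orbitals commute.

The helix is symmetric under orbital permutations. We may therefore assign the flipped spin to slot 0 and the polarized orbitals to slots $j=1,\dots,N-1$. In this representation,
$$L=\sum_{j\ge0}\ell_j+UV_0+U\sum_{j\ge1}v_{0j},$$
where $\ell$ is the commutator with the kinetic energy of one orbital and
$$v(Y\otimes Z)=\frac12\sum_r\big[n_{r\downarrow}Y\otimes n_rZ-S_r^-Z\otimes S_r^+Y\big].$$
The operator $v$ is the restriction of $V_{aa'}$ to symmetric states, so $0\le v\le1$.

Write
$$Y_f^{(q)}=(n_1\mathcal S)^{-1/2}\sum_kf_kd^\dagger_{k+q}c_k\Omega,$$
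so that $|f\rangle=Y_f^{(q)}\otimes\Omega^{\otimes(N-1)}$. A Fourier transform gives
$$v(Y_f^{(q)}\otimes\Omega)=\frac1{2\mathcal S}\sum_{p,k}\big[Y_f^{(q-p)}-f_kY_1^{(q-p)}\big]\otimes c^\dagger_{k+p}c_k\Omega.\tag{S7}$$

Let $\bar v=\langle\Omega|v|\Omega\rangle$ be the partial expectation in the second slot. Equation (S7) yields $\bar vY_f=\tfrac12n_1Y_{f-\bar f}$. Hence
$$L_{\rm mf}=\sum_{j\geq0}\ell_j+U(N-1)\bar v$$
satisfies $L_{\rm mf}|f\rangle=|hf\rangle$. This proves Eq. (S1), with $R=(L-L_{\rm mf})|f\rangle$.

**Fluctuations of the mean field.** Let $Q_j$ project slot $j$ away from $\Omega$, and put $\tilde v=v-\bar v$. Then $\|\tilde v\|\le1$ and $(1-Q_j)\tilde v_{0j}(1-Q_j)=0$, so
$$\sum_j\tilde v_{0j}=\sum_jQ_j\tilde v_{0j}+\sum_j(1-Q_j)\tilde v_{0j}Q_j .$$

Suppose that $X$ has at most one excited slot, meaning that it lies in the subspace $\sum_jQ_j\le1$. The first sum applied to $X$ then has at most two. For a unit vector $\psi$ with at most two excited slots, $\sum_j\|Q_j\psi\|^2\le2$. The Cauchy-Schwarz inequality thus bounds the first sum by $\sqrt{2N}\|X\|$. The second is bounded by $\sum_j\|Q_jX\|\le\sqrt N\|X\|$. Including $UV_0$, we obtain
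$$\|(L-L_{\rm mf})X\|\lesssim N^{-1/2}\|X\|.\tag{S8}$$

**Dressed state.** The remainder is
$$R=UV_0|f\rangle+U\sum_j\chi_{0j},\qquad\chi=(1\otimes Q)\,v(Y_f^{(q)}\otimes\Omega),$$
where $\chi_{0j}$ has $\chi$ in slots $0,j$ and $\Omega$ elsewhere. Both terms vanish for constant $f$, so $f$ may be replaced by $f-1=O(\eta)$. The first term then has norm $\lesssim\eta/N$.

The vectors $Qc^\dagger_{k+p}c_k\Omega$ are mutually orthogonal, with squared norms $n_k(1-n_{k+p})\le1$. They are eigenvectors of $\ell$ with eigenvalues $e_{k+p}-e_k$. The slope bound used above gives
$$\sup_E\int\frac{d^2k}{(E+e_{k+p}-e_k)^2+s^2}\lesssim\frac1{s|p|}.$$

Now insert Eq. (S7) into $\chi$ and treat its two terms separately. Use $|f_k-1|\lesssim\eta$ and the spectral theorem in slot 0. Since $\int d^2p/|p|$ is finite,
$$\|(L_{\rm mf}-\omega-is)^{-1}\chi_{0j}\|^2\lesssim\eta^2/s .$$

Choose $s=N^{-1/2}$ and
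$$X=-U\sum_j(L_{\rm mf}-\omega-is)^{-1}\chi_{0j}.$$
The $j$th term has only slot $j$ excited. The terms are therefore orthogonal, and
$$\|X\|^2\lesssim U^2N\eta^2/s\sim\eta^2N^{-1/2}.$$
Finally,
$$R+(L-\omega)X=UV_0|f\rangle+isX+(L-L_{\rm mf})X .$$
By Eq. (S8), its norm is $\lesssim\eta/N+N^{-1/2}\|X\|\lesssim\eta N^{-3/4}$. This proves Eq. (S3) for gas B.

## Kinetic theory of the squeezed gas

This section derives Eq. (5) by a perturbative expansion, for $k_2\ll1$. The theorem does not rely on it.

Since $V|1\rangle=0$, we have $L|1\rangle=\tfrac12q^2|1\rangle+q|k_x\rangle$. Expansion to order $q^2$ gives the Kubo formula
$$\mathcal D=\frac i2+\overline{k_x^2}\,\langle u|(0^++iL)^{-1}|u\rangle\equiv\frac i2+\frac{\overline{k_x^2}}{i\Sigma},$$
where $u=k_x/(\overline{k_x^2})^{1/2}$.

To first order in $U$, $\Sigma=Un$. At second order the intermediate states are those in $R$, and
$$\frac n\Sigma=\frac1U-\Big\langle\int_{p\notin\mathcal F}\frac{d^2p}{(2\pi)^2}\frac1{e_k+e_{k'}-e_p-e_{k+k'-p}+i0}\Big\rangle+\cdots .$$
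The brackets average over $k,k'\in\mathcal F$ with weight $(u_k-u_{k'})^2/2$.

Pauli blocking removes only a strip of width $O(k_1)$ from the integral. It changes the right side by $O(1/\kappa)$, up to logarithms. By power counting, higher orders are equally small. They carry an additional factor $U$, or an additional hole line, which matters only for the fraction $O(1/\kappa)$ of pairs with relative momentum of order $k_1$.

What remains is the inverse vacuum scattering amplitude:
$$\frac n\Sigma\simeq\frac1{2\pi}\Big[-\ln(\tilde ka_{\rm 2D})+\frac{i\pi}2\Big],\qquad\ln\tilde k=\Big\langle\ln\frac{|k-k'|}2\Big\rangle .$$

For $\kappa\to\infty$, put $y=k_y/k_2$. One momentum has weight proportional to $(1-y^2)^{3/2}$, for which $\langle y^2\rangle=1/6$. The other has the semicircle weight, for which
$$\frac2\pi\int_{-1}^1dy'\sqrt{1-y'^2}\,\ln|y-y'|=y^2-\frac12-\ln2 .$$
It follows that $\tilde k=e^{-1/3}k_2/4$. Using $\overline{k_x^2}=k_1^2/4$ and $n=k_1k_2/4\pi$, we obtain
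$$\mathcal D\simeq\frac1{2\kappa}\Big\{\frac\pi2+i\big[\kappa+\ln(\tilde ka_{\rm 2D})\big]\Big\}.$$
Comparison with Eq. (1) gives Eq. (5). At $W=W_*$, the same calculation gives the collision rate $1/\tau=-{\rm Im}\,\Sigma\simeq\pi W/2\kappa$.
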